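\documentclass{amsart}
\usepackage[UKenglish]{babel}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\II}{\mathcal{I}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\cS}{\mathcal{S}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\drk}{drk}
\DeclareMathOperator{\Cv}{Cv}
\DeclareMathOperator{\ac}{ac}
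\DeclareMathOperator{\Aut}{Aut}

\title{Definable ranks without henselianity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given an archimedean ordered field $k$ and an ordered abelian group $G$, we determine which sets of convex valuations occur as the definable rank of an ordered field with natural residue field $k$ and natural value group $G$. Apart from an explicit rule for the trivial subgroup, they are the definable ranks of the expansions of $G$ by countably many families of convex subgroups. Each of them is attained by a dense subfield of $k(\!(G)\!)$. The set found by Krapp, Kuhlmann and Vogel in the henselian case is the smallest of them, and the full rank is the largest. We answer their question on a cardinal bound negatively, and their question on triples of definable ranks in the countable case.
\end{abstract}

\maketitle

\section{Introduction}

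Let $K$ be an ordered field whose natural valuation has residue field $k$ and value group $G$. The non-trivial convex valuation rings of $K$ correspond to the proper convex subgroups of $G$ under a canonical bijection $\Phi_K$. Krapp, Kuhlmann and Vogel \cite{KKV} studied how this bijection acts on the \emph{definable ranks} $\drk_K$ and $\drk_G$, which consist of the definable rings and subgroups. Their main theorem \cite[Theorem~5.6]{KKV} assumes that the natural valuation is henselian. It states that $\Phi_K(\drk_K)$ is then $\drk_G$ or $\drk_G\setminus\{\{0\}\}$, and it decides between the two in terms of $k$ and $G$.

Less was known without henselianity. Dittmann, Jahnke, Krapp and Kuhlmann \cite[Theorem~3.1]{DJKK} gave sufficient conditions for a convex valuation to be definable. These imply that at most two members of $\drk_G$ are missing from $\Phi_K(\drk_K)$ \cite[Corollary~5.4]{KKV}. In the other direction, $\Phi_K(\drk_K)$ can have a member outside $\drk_G$ \cite[Example~3.8]{KKV}, and \cite[Question~7.5]{KKV} asks whether some cardinal bounds the number of such members. Boissonneau and Vogel have since shown that every ordered set is the value set of an ordered field for which the definable ranks of field, group and set all correspond (\cite[Corollary~4.1]{BV}, as reported in \cite[Section~7]{KKV}).

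We remove the henselianity assumption by finding, for each pair $(k,G)$, all possible values of $\Phi_K(\drk_K)$. The main result, Theorem~\ref{thm:main}, says that they are exactly the definable ranks of the expansions of $G$ by countably many sorts of convex subgroups, subject to an explicit rule for $\{0\}$. The trivial expansion gives the henselian value. If the value set of $G$ is Dedekind complete, the criterion is topological: a set occurs if and only if it contains the henselian value and its union with $\{G\}$ is an $F_\sigma$-set in the chain of convex subgroups (Theorem~\ref{thm:explicit}). For every $k$ and $G$ there is a field in which all convex valuations are definable, so the cardinal bound does not exist. We also settle \cite[Question~7.1]{KKV} when the definable rank of the field is countable (Corollary~\ref{cor:triples}).

The main difficulty is to make given valuations definable while keeping all others undefinable, without changing $k$ or $G$. We code families of valuations by graphs on the rational points of hyperelliptic curves, and we make the field generic subject to this coding. Several ingredients have precedents. Graphs are coded in fields in \cite{FK}, and by means of curves of higher genus in \cite{MPSS}. A curve is used to define a convex valuation in \cite[Example~3.7]{DJKK}. Our genericity axioms are modelled on the curve-excluding fields of Johnson and Ye \cite{JY}. From them we take the use of degree bounds to make such axioms first-order, and the description of types by relative algebraic closures. The last step is an argument of the kind used for open cores (cf.\ \cite{BH}).

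Section~\ref{sec:prelim} fixes notation and lists the results that we quote. Section~\ref{sec:groups} treats the expansions of $G$, and Section~\ref{sec:compare} transfers definability between groups and fields. Sections~\ref{sec:graphs} and~\ref{sec:construction} contain the construction. The main theorem and its consequences follow in Section~\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We keep the notation of \cite{KKV} where possible. In particular $\N=\{1,2,\ldots\}$, definability allows parameters, and ordered fields are structures in the language of ordered rings.

\subsection{Ordered groups}
Throughout, $G$ is a non-trivial ordered abelian group. Let $\Cv(G)$ be the chain of its convex subgroups, let $\rk_G=\Cv(G)\setminus\{G\}$, and let $\drk_G$ be the set of definable members of $\rk_G$. The \textbf{value set} $\Gamma$ of $G$ is the ordered set of its non-zero archimedean classes. There is a canonical bijection $\Phi_G$ from $\rk_G$ to the set $\rk_\Gamma$ of proper final segments of $\Gamma$. The definable members of $\rk_\Gamma$ form $\drk_\Gamma$. The symbols $\amalg$ and $\coprod$ denote lexicographically ordered direct sums.

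We give $\Cv(G)$ the order topology. Thus $H$ lies in the closure $\overline T$ of $T\subseteq\Cv(G)$ if and only if $H$ is the union or the intersection of a non-empty subset of $T$. For $\{0\}\neq H\neq G$ it follows that $H\notin\overline T$ if and only if there are positive $a\in H$ and $b\in G\setminus H$ such that no member of $T$ contains $a$ and omits $b$. We then say that $(a,b)$ \textbf{isolates} $H$ from $T$.

For $g\neq0$, let $A(g)$ be the largest convex subgroup omitting $g$, and $B(g)$ the smallest one containing $g$. For a prime $p$, let $G_p$ be the largest $p$-divisible convex subgroup. For $g\notin pG$, let $F_p(g)$ be the largest convex subgroup disjoint from $g+pG$, as in \cite{Schmitt}. It contains $G_p$. It is definable uniformly in $g$, since $x\in F_p(g)$ if and only if $[0,p|x|]$ is disjoint from $g+pG$. Put $\FF_p=\{F_p(g)\mid g\in G\setminus pG\}$.

\begin{fact}[see \cite{EF}]\label{fact:split}
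An $\aleph_1$-saturated abelian group is a direct summand of every abelian group in which it is pure.
\end{fact}

\subsection{Valuations}
Throughout, $k$ is an archimedean ordered field. An ordered field $K$ is \textbf{of type} $(k,G)$ if its natural valuation $v$ has residue field $k$ and value group $G$. The convex subrings of $K$ are the rings
\[\OO_H=\{x\in K\mid v(x)\geq0\text{ or }v(x)\in H\},\qquad H\in\Cv(G).\]
We write $\II_H$ for the maximal ideal of $\OO_H$, and $\Phi_K(\OO_H)=H$. The definable rings $\OO_H\neq K$ form $\drk_K$. The power series field $k(\!(G)\!)$ is henselian of type $(k,G)$, and its dense subfields are also of type $(k,G)$.

\begin{fact}[{\cite[Theorem~5.6]{KKV}}]\label{fact:KKV}
Let $K$ be of type $(k,G)$ with $v$ henselian. If $k$ is not real closed or $G_p=\{0\}$ for some prime $p$, then $\Phi_K(\drk_K)=\drk_G$. Otherwise $\Phi_K(\drk_K)=\drk_G\setminus\{\{0\}\}$.
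\end{fact}

\begin{fact}[{\cite[Corollary~3.2]{DJKK}}]\label{fact:DJKK}
If $K$ is of type $(k,G)$ and $k$ is not real closed, then $v$ is definable in $K$.
\end{fact}

\begin{fact}[{\cite[Theorem~4.1]{Pas}; for expansions see \cite[Appendix~A]{Rideau}}]\label{fact:Pas}
Let $(L,w,\ac)$ be a henselian valued field of residue characteristic $0$ with an angular component. Expand the residue field and the value group separately, allowing new sorts. Then every formula with field variables $\underline x$ is equivalent to a Boolean combination of formulas of these two expansions, in which $\underline x$ occurs only through terms $\ac(R(\underline x))$ and $w(R(\underline x))$ with $R$ a polynomial over $\Z$.
\end{fact}

The following consequence is standard (cf.\ \cite[Theorem~4.2]{DJKK} and \cite{vdD}).

\begin{lemma}\label{lem:tame}
Let $w$ be a non-trivial henselian valuation on an ordered field $L$, and let $\mathcal G$ be a many-sorted expansion of its value group. The following hold in $(L,<,w,\mathcal G)$.
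\begin{enumerate}
\item Every definable subset of the value group is definable in $\mathcal G$.
\item Every definable subset of the residue field $Lw$ is definable in the ordered field $Lw$.
\item If $X\subseteq L$ is definable with parameters from $\mathcal G$ and from a subfield $A$, then some non-zero polynomial over $A$ vanishes on the boundary of $X$. Hence $X$ contains an open interval if it is infinite or has an element transcendental over $A$.
\end{enumerate}
\end{lemma}

\begin{proof}
All three assertions descend from elementary extensions, so assume that the structure is $\aleph_1$-saturated. The positive units of $w$ form a pure subgroup of $L^{>0}$. By Fact~\ref{fact:split}, $w$ has a cross-section $s$ with positive values. For $x\neq0$ let $\ac(x)$ be the residue of $x/s(w(x))$. Henselian valuations are convex, so $x>0$ if and only if $\ac(x)>0$. Thus Fact~\ref{fact:Pas} applies, with $Lw$ expanded by its ordering. This gives (1) and (2). It also gives (3), since for $R\in A[X]$ both $w(R(x))$ and $\ac(R(x))$ are locally constant outside the zeros of $R$.
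\end{proof}

\subsection{Curves}
Besides the Riemann--Hurwitz formula, we use the following results on smooth projective geometrically irreducible curves in characteristic $0$. We write $J(C)$ for the Jacobian of $C$.

\begin{fact}\label{fact:curves}
\begin{enumerate}
\item There are only finitely many non-constant morphisms from a given curve to a given curve of genus at least $2$ \cite{dF}.
\item A curve of genus at least $2$ over a finitely generated field has finitely many rational points \cite{Faltings}.
\item Let $f$ be a polynomial of degree $m\geq5$ whose Galois group is the symmetric group on $m$ letters. Then the Jacobian of $y^2=f(x)$ has geometric endomorphism ring $\Z$, and so is absolutely simple \cite{Zarhin}. In particular, it is absolutely simple if the $m$ roots of $f$ are algebraically independent over $\Q$.
\item Up to isomorphism, only countably many complex curves have a Jacobian isogenous to a given abelian variety.
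\end{enumerate}
\end{fact}

Part (4) follows from Torelli's theorem, because an isogeny class contains countably many abelian varieties up to isomorphism, each with countably many polarisations.

\section{Families of convex subgroups}\label{sec:groups}

For $T_1,T_2,\ldots\subseteq\Cv(G)$, let $(G;T_1,T_2,\ldots)$ be the ordered group $G$ with one further sort for each non-empty $T_i$ and with the membership relations between $G$ and these sorts. A \textbf{family} is a non-empty subset of $\Cv(G)$.

\begin{definition}\label{def:D}
Let $\cS=(S_n)_{n\in\N}$ be a sequence of families. Put $G_\cS=(G;S_1,S_2,\ldots)$, and let $\drk(G_\cS)$ be the set of proper convex subgroups definable in $G_\cS$. We set $D(k,G,\cS)=\drk(G_\cS)$ if at least one of the following holds:
\begin{itemize}
\item[(a)] $k$ is not real closed;
\item[(b)] $G_p=\{0\}$ for some prime $p$;
\item[(c)] $\bigcap S_n=\{0\}$ for some $n$.
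\end{itemize}
Otherwise we set $D(k,G,\cS)=\drk(G_\cS)\setminus\{\{0\}\}$. If $S_n=\{G\}$ for all $n$, we write $D(k,G)$.
\end{definition}

Thus $D(k,G)$ is the set in Fact~\ref{fact:KKV}. Note that $D(k,G,\cS)$ contains $D(k,G)$ and each $S_n\setminus\{G\}$.

\begin{lemma}\label{lem:local}
Let $N\subseteq H\subseteq N'$ be convex subgroups, with $H$ definable in $(G;T_1,\ldots,T_m)$. Then $H/N$ is definable in $(N'/N;T_1',\ldots,T_m')$, where
\[T_i'=\{C/N\mid C\in T_i,\ N\subsetneq C\subsetneq N'\}.\]
\end{lemma}

\begin{proof}
Assume $N\neq N'$ and add predicates for $N$ and $N'$. It is a first-order statement that a given formula defines $H/N$ in the second structure for some parameters. We may therefore pass to an $\aleph_1$-saturated elementary extension. Convex subgroups are pure, so Fact~\ref{fact:split} gives
\[G\cong (G/N')\amalg(N'/N)\amalg N.\]
Regard $C\in T_i$ as a convex subgroup of the first factor if $C\supseteq N'$, of the third if $C\subseteq N$, and of the second otherwise. This interprets $(G;T_1,\ldots,T_m)$ in the disjoint union of the three factors, each with its share of the sorts. A definable subset of one component of a disjoint union is definable in that component.
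\end{proof}

For pure groups, the next result is a variant of a theorem of Delon and Farr\'e \cite[Theorem~4.1]{DF}.

\begin{proposition}\label{prop:closure}
Let $H$ be a convex subgroup with $\{0\}\neq H\neq G$ that is definable in $(G;T_1,\ldots,T_m)$. Then $H\in\overline{T_i}$ for some $i$, or $H\in\overline{\FF_p}$ for some prime $p$.
\end{proposition}

\begin{proof}
Suppose not. For each $T$ among the $T_i$ and the $\FF_p$, choose $(a_T,b_T)$ isolating $H$ from $T$. Pass to an $\aleph_1$-saturated elementary extension, where these pairs keep their property. Let $N$ be the convex subgroup generated by the countably many $a_T$. By saturation, $N\subsetneq H$, and there is $b\notin H$ with $0<b\leq b_T$ for all $T$. Put $N'=B(b)\supsetneq H$.

A convex subgroup $C$ with $N\subseteq C\subsetneq N'$ contains every $a_T$ and omits every $b_T$, so it belongs to no $T$. Hence all $T_i'$ are empty. Moreover $N'/N$ is divisible, since $g\in N'\setminus(pG+N)$ would give $N\subseteq F_p(g)\subsetneq N'$. By Lemma~\ref{lem:local}, the non-trivial proper convex subgroup $H/N$ is definable in the divisible ordered group $N'/N$. This contradicts o-minimality.
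\end{proof}

\begin{proposition}\label{prop:closed}
Let $\cS'$ enumerate the families in $\cS$ together with closed families $T_1,T_2,\ldots$\,. Then
\[D(k,G,\cS')=D(k,G,\cS)\cup\bigcup_j\bigl(T_j\setminus\{G\}\bigr).\]
\end{proposition}

\begin{proof}
The inclusion $\supseteq$ is clear. A closed family with trivial intersection has $\{0\}$ as a member, so the two sides agree on $\{0\}$.

Let $\{0\}\neq H\neq G$ be definable in $(G;S_1,\ldots,S_m,T_1,\ldots,T_m)$ and lie in no $T_j$. Choose $(a,b)$ isolating $H$ from $T_1\cup\dots\cup T_m$. By Proposition~\ref{prop:closure}, $H\in\overline T$, where $T$ is some $S_i$ or some $\FF_p$. The groups
\[N=\bigcap\{C\in T\mid a\in C\}\quad\text{and}\quad N'=\bigcup\{C\in T\mid b\notin C\}\]
are definable in $G_\cS$, and $H\in\overline T$ gives $N\subseteq H\subseteq N'$. Since $a\in N$ and $b\notin N'$, the sets $T_1',\ldots,T_m'$ of Lemma~\ref{lem:local} are empty. So $H/N$ is definable in $(N'/N;S_1',\ldots,S_m')$, and $H$ is definable in $G_\cS$.
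\end{proof}

\section{Transfer between groups and fields}\label{sec:compare}

Let $K$ be of type $(k,G)$. A family $T$ is \textbf{uniformly definable} in $K$ if
\[\{\OO_H\mid H\in T\}=\{\varphi(K,\underline b)\mid \underline b\in Y\}\]
for some formula $\varphi$ and some definable set $Y$.

\begin{lemma}\label{lem:Gp}
For every prime $p$, the ring $\OO_{G_p}$ is definable in $K$.
\end{lemma}

\begin{proof}
For $x>0$ we claim that $v(x)\in pG$ if and only if $y^p\leq x\leq2y^p$ for some $y>0$. These inequalities imply $v(x)=pv(y)$. Conversely, let $v(x)=pv(z)$ with $z>0$, and let $r>0$ be the residue of $x/z^p$. As $k$ is archimedean, there is a rational $q>0$ with $q^p<r<2q^p$. Take $y=qz$.

For $g\leq0$, the group $B(g)$ (read as $\{0\}$ if $g=0$) is generated by $[g,0]$. So $g\in G_p$ if and only if $[g,0]\subseteq pG$. Hence $a\in\OO_{G_p}$ if and only if $v(x)\in pG$ for all $x$ with $1\leq x\leq|a|$.
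\end{proof}

\begin{proposition}\label{prop:lower}
If every family in $\cS$ is uniformly definable in $K$, then $D(k,G,\cS)\subseteq\Phi_K(\drk_K)$.
\end{proposition}

\begin{proof}
The rings corresponding to the groups $\bigcap S_n$ are definable, as intersections of uniformly definable families. Together with Fact~\ref{fact:DJKK} and Lemma~\ref{lem:Gp}, this shows that each of (a), (b) and (c) makes $\OO_{\{0\}}$ definable.

Now let $\{0\}\neq H\neq G$ be definable in $(G;S_1,\ldots,S_m)$. By Proposition~\ref{prop:closure}, there is a prime $p$ such that $H$ contains the smallest of the groups $G_p,\bigcap S_1,\ldots,\bigcap S_m$. Call this group $N$. Then $\OO_N$ is definable. By Lemma~\ref{lem:local} with $N'=G$, the group $H/N$ is definable in $(G/N;S_1',\ldots,S_m')$. This structure is interpretable in $K$, with $G/N=K^\times/\OO_N^\times$. Hence $\OO_H$ is definable.
\end{proof}

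Until the end of Section~\ref{sec:construction}, fix $\cS$ and put $L=k(\!(G)\!)$. The symbols $\OO_H$ and $\II_H$ now refer to $L$. Let $\MM$ be the ordered field $L$ with the further sorts $S_n$ and the relations ``$x\in\OO_H$'' on $L\times S_n$. Its relations are definable in $(L,<,v,G_\cS)$, so Lemma~\ref{lem:tame} applies to its definable sets. The valuation $v$ is not part of $\MM$.

\begin{proposition}\label{prop:upper}
If $H\in\rk_G$ and $\OO_H$ is definable in $\MM$, then $H\in D(k,G,\cS)$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:tame}(1), $H\in\drk(G_\cS)$. It remains to exclude that $H=\{0\}$ while (a), (b) and (c) all fail. Suppose this happens, with a definition that uses only the sorts $S_1,\ldots,S_m$. Then $N=\bigcap(S_1\cup\dots\cup S_m)$ is non-trivial.

We claim that the natural valuation of the ordered field $k(\!(N)\!)$ is definable. If $N=G$, then $S_1=\dots=S_m=\{G\}$ and the claim is clear. Otherwise apply Lemma~\ref{lem:tame}(2) to the valuation with ring $\OO_N$, whose residue field is $k(\!(N)\!)$, after expanding $G/N$ by the sorts $\{C/N\mid C\in S_i\}$ for $i\leq m$. But $k$ is real closed and $N_p=N\cap G_p\neq\{0\}$ for all $p$. So the claim contradicts Fact~\ref{fact:KKV}.
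\end{proof}

\section{Graphs in function fields}\label{sec:graphs}

Put $\kappa=|L|$. This cardinal is uncountable, and every non-empty open interval of $L$ has $\kappa$ elements. Choose pairwise disjoint sets $\Theta_n\subseteq L^{>1}$ with $|\Theta_n|=2n+3$ for $n\in\N$, whose union is algebraically independent over $\Q$. Let $K_0$ be the countable field that they generate. Put
\[f_n(X)=\prod_{\theta\in\Theta_n}(1-X/\theta),\]
and let $C_n$ be the smooth projective curve given by $y^2=f_n(x)$. It has genus $n+1$. By henselianity, $1+x$ and $f_n(x)$ are squares in $L$ whenever $x\in L$ is infinitesimal.

Let $W_n$ be the set of $x\in K_0$ for which $f_n(x)$ is a square in $K_0$. Since $K_0$ is purely transcendental over $\Q(\Theta_n)$ and $C_n$ has positive genus, $C_n(K_0)=C_n(\Q(\Theta_n))$. So $W_n$ is finite by Fact~\ref{fact:curves}(2).

\begin{definition}
For a field $F\supseteq K_0$, the sets of \textbf{$n$-vertices} and \textbf{$n$-edges} of $F$ are
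\begin{align*}
V_n(F)&=\{x\in F\setminus W_n\mid f_n(x)\text{ is a square in }F\},\\
E_n(F)&=\{(x,y)\in V_n(F)\times V_n(F)\mid x\neq y\text{ and }1+x-y\text{ is a square in }F\}.
\end{align*}
\end{definition}

These sets are definable in $F$, and $V_n(K_0)=\emptyset$. Write $F\leq F'$ if $F$ is a relatively algebraically closed subfield of $F'$. In that case the vertices and edges of $F$ are those of $F'$ that lie in $F$.

A \textbf{plane curve} over $F$ is an absolutely irreducible $P\in F[X,Y]$ that is monic of positive degree in $Y$. We denote its function field by $F(P)=F(\xi,\eta)$. We have $F\leq F(P)$, and $F\leq F'$ implies $F(P)\leq F'(P)$ (see \cite[Section~2.6]{FJ} on regular extensions). A vertex or edge of $F(P)$ is \textbf{new} if it is not one of $F$. An element of $F(P)$ has \textbf{complexity} at most $d$ if it equals $R_1(\xi,\eta)/R_2(\xi,\eta)$ for polynomials $R_1,R_2$ over $F$ of total degree at most $d$.

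\begin{lemma}\label{lem:bounds}
For each $d$ there is $d'$ such that the following hold for every $F\supseteq K_0$ and every plane curve $P$ over $F$ of total degree at most $d$.
\begin{enumerate}
\item New $n$-vertices exist only for $n\leq d'$, and they have complexity at most $d'$.
\item If $Q\in F[X,Y,Z]$ is monic in $Z$ and has total degree at most $d$, then every root of $Q(\xi,\eta,Z)$ in $F(P)$ has complexity at most $d'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $e=\deg P$, and let $\mathfrak d$ be the supremum of the pole divisors of $\xi$ and $\eta$. This is the divisor cut out by the line at infinity, so it has degree $e$. For $m\geq e$, the $F$-vector space $\Lambda_m=\{R(\xi,\eta)\mid\deg R\leq m\}$ has dimension
\[\binom{m+2}{2}-\binom{m-e+2}{2}\geq me-e^2.\]
Let $h\neq0$ have pole divisor $\mathfrak h$ of degree $\delta$. Both $\Lambda_m$ and $h\Lambda_m$ lie in the Riemann--Roch space of $m\mathfrak d+\mathfrak h$, whose dimension is at most $me+\delta+1$. For $m=2e+\delta+2$ they therefore intersect non-trivially, and $h$ has complexity at most $m$. So it suffices to bound $n$ and $\delta$.

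If $h$ is a new $n$-vertex, then $F(h,\sqrt{f_n(h)})$ is a subfield of $F(P)$ of genus $n+1$. Let $\mu$ be its index. The genus of $F(P)$ is at most $d^2$, so the Riemann--Hurwitz formula gives $\mu n\leq d^2$. Thus $n\leq d^2$ and $\delta=2\mu\leq2d^2$. If $h$ is a root as in (2), then $\mathfrak h\leq d\mathfrak d$, so $\delta\leq d^2$.
\end{proof}

\begin{lemma}\label{lem:finite}
Let $P$ be a plane curve over $F\supseteq K_0$. Then $F(P)$ has finitely many new vertices and new edges, counted over all $n$. If $F\leq F'$, then $F'(P)$ has the same new vertices and new edges over $F'$ as $F(P)$ has over $F$.
\end{lemma}

\begin{proof}
For vertices, finiteness follows from Lemma~\ref{lem:bounds}(1) and Fact~\ref{fact:curves}(1). A new edge joins two new vertices, or joins a new vertex $u$ and some $c\in F$. In the second case $1+c-u$ or $1+u-c$ is a non-constant square. So $c+1$ or $c-1$ is one of the finitely many branch values of $u$.

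Let $\Omega\supseteq F'$ be algebraically closed. The new vertices and the endpoints of new edges of $\Omega(P)$ form a finite set. It is invariant under $\Aut(\Omega/F)$, acting on coefficients, and the fixed field of this action is $F(P)$. So its elements are algebraic over $F(P)$. Since $F(P)\leq F'(P)$, the new vertices and new edges of $F'(P)$ lie in $F(P)$, as do the square roots that witness them. The converse inclusion is clear.
\end{proof}

\begin{lemma}\label{lem:rigid}
Let $F\supseteq K_0$, let $c\in F$ be transcendental over $K_0$, and let $t$ be transcendental over $F$. Put $M=F(t,\sqrt{f_n(t)},\sqrt{c-t})$. If $u\in M\setminus F$ and $f_m(u)$ is a square in $M$, then $m=n$ and $u=t$. The same holds for $M=F(t,\sqrt{f_n(t)})$ with any $F\supseteq K_0$.
\end{lemma}

\begin{proof}
The last assertion follows from the first by adjoining an indeterminate $c$ to $F$. For the first, we may assume that $F$ is countable, and then that $F=\CC$. Let $\tilde C$ be the curve with function field $M$, and let $C'_c$ be the curve $y^2=(c-t)f_n(t)$. By Fact~\ref{fact:curves}(3), the Jacobians of $C_m$, $C_n$ and $C'_c$ are simple.

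We first show that every homomorphism $J(C'_c)\to J(C_m)$ is zero. A non-zero one would be an isogeny. Applying $\Aut(\CC/K_0)$, we would find that $J(C'_{c'})$ is isogenous to $J(C_m)$ for all the uncountably many $c'$ transcendental over $K_0$. The isomorphism class of $C'_{c'}$ determines $\Theta_n\cup\{c'\}$ up to a M\"obius transformation. Only finitely many M\"obius images of a finite set contain three given points, so each class occurs for only finitely many $c'$. This contradicts Fact~\ref{fact:curves}(4).

The curve $\tilde C$ is a $(\Z/2\Z)^2$-cover of the $t$-line. Its three intermediate quotients are $\pi\colon\tilde C\to C_n$, $\pi'\colon\tilde C\to C'_c$ and a rational curve. Hence
\[H^0(\tilde C,\Omega^1)=\pi^*H^0(C_n,\Omega^1)\oplus\pi'^*H^0(C'_c,\Omega^1),\]
and the first summand is the kernel of the trace along $\pi'$. Let $y\in M$ satisfy $y^2=f_m(u)$, and let $\phi=(u,y)\colon\tilde C\to C_m$. The homomorphism $\phi_*\circ\pi'^*\colon J(C'_c)\to J(C_m)$ is zero. On regular differentials it induces $\omega\mapsto\operatorname{Tr}_{\pi'}(\phi^*\omega)$, so every $\phi^*\omega$ lies in the first summand. This applies to $du/y$ and $u\,du/y$. Their ratio $u$ therefore lies in $\CC(C_n)$, and then so does $y=du/(du/y)$.

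Thus $(u,y)$ is a non-constant morphism $C_n\to C_m$. As $J(C_n)$ is simple, $m=n$. By the Riemann--Hurwitz formula the morphism is an automorphism. Since $C_n$ is hyperelliptic, $u=\gamma(t)$ for a M\"obius transformation $\gamma$ permuting $\Theta_n\cup\{\infty\}$. The cross-ratio of four of these points is a rational function in the independent elements of $\Theta_n$, and it involves exactly the finite points among the four. So $\gamma$ stabilises every four-element subset. There are at least six points, so $\gamma$ fixes them all, and $u=t$.
\end{proof}

\section{Construction of dense subfields}\label{sec:construction}

Each $n$-vertex will carry a label $H\in S_n$, and the edges leaving it will end in $\II_H$.

\begin{definition}
A \textbf{labelled field} is a field $F$ with $K_0\leq F\subseteq L$, together with maps $\lambda_n\colon V_n(F)\to S_n$ such that $y\in\II_{\lambda_n(x)}$ for all $(x,y)\in E_n(F)$. We write $\hat F$ for the subset of $\MM$ consisting of $F$ and all its labels. A labelled field $F'$ \textbf{extends} $F$ if $F\leq F'$ and the labels agree on $F$.
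\end{definition}

Let $F$ be a labelled field and $P$ a plane curve over $F$. List without repetition the pairs $(n_1,h_1),\ldots,(n_r,h_r)$ such that $h_j$ is a new $n_j$-vertex of $F(P)$, and write each $h_j$ as a quotient of polynomials in $\xi,\eta$. Call
\[(a,b,H_1,\ldots,H_r)\in L\times L\times S_{n_1}\times\dots\times S_{n_r}\]
\textbf{admissible} if $P(a,b)=0$, no denominator of an $h_j$ vanishes at $(a,b)$, and $u'(a,b)\in\II_H$ for every $n$ and every new $n$-edge $(u,u')$. Here $H=\lambda_n(u)$ if $u\in F$, and $H=H_j$ if $(n,u)=(n_j,h_j)$. By Lemma~\ref{lem:finite}, the set of admissible tuples is definable in $\MM$ over $\hat F$.

\begin{definition}
A \textbf{problem} over $F$ consists of
\begin{itemize}
\item a plane curve $P$ over $F$ with a list $(n_j,h_j)_{j\leq r}$ as above;
\item a polynomial $Q\in F[X,Y,Z]$, monic in $Z$, such that $Q(\xi,\eta,Z)$ has no root in $F(P)$ (we allow $Q=1$);
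\item an $\MM$-definable set $U$ of admissible tuples whose projection to the first coordinate is infinite.
\end{itemize}
The parameters of $U$ may lie anywhere in $\MM$. A \textbf{solution} in $F$ is a pair $(a,b)\in F\times F$ such that $Q(a,b,Z)$ has no root in $F$, each $h_j(a,b)$ is defined and lies in $V_{n_j}(F)$, and
\[\bigl(a,b,\lambda_{n_1}(h_1(a,b)),\ldots,\lambda_{n_r}(h_r(a,b))\bigr)\in U.\]
\end{definition}

\begin{proposition}\label{prop:exist}
There is a labelled field $K$ such that every problem over $K$ has a solution in $K$.
\end{proposition}

\begin{proof}
Suppose that $F'$ extends $F$. By Lemma~\ref{lem:finite} and $F(P)\leq F'(P)$, data whose polynomials have coefficients in $F$ form a problem over $F$ if and only if they form one over $F'$. A solution in $F$ remains a solution in $F'$.

We have $|\Cv(G)|\leq\kappa$, because a convex subgroup is determined by any series whose support is a cofinal subset of it. So there are $\kappa$ tuples $(P,(n_j,h_j)_j,Q,U)$ of the shape of a problem with coefficients in $L$. Enumerate them as $(\Pi_\alpha)_{\alpha<\kappa}$, with each occurring cofinally often. Starting from $K_0$, we build a chain of extensions of labelled fields $K_\alpha$ with $|K_\alpha|\leq|\alpha|+\aleph_0<\kappa$. At limits take unions.

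If $\Pi_\alpha$ is not a problem over $K_\alpha$, put $K_{\alpha+1}=K_\alpha$. Otherwise the projection of $U$ contains an interval by Lemma~\ref{lem:tame}(3). So there is $(a,b,H_1,\ldots,H_r)\in U$ with $a$ transcendental over $K_\alpha$. Put $K_{\alpha+1}=K_\alpha(a,b)\cong K_\alpha(P)$ and $\lambda_{n_j}(h_j(a,b))=H_j$. By admissibility, this is a labelled field extending $K_\alpha$, and $(a,b)$ solves $\Pi_\alpha$ in it.

Let $K=\bigcup_{\alpha<\kappa}K_\alpha$. A problem over $K$ is a problem over $K_\alpha$ for all large $\alpha$, so it has been solved.
\end{proof}

Fix such a field $K$ for the rest of this section.

\begin{proposition}\label{prop:coding}
The field $K$ is dense in $L$, and every $S_n$ is uniformly definable in $K$.
\end{proposition}

\begin{proof}
All problems in this proof have $Q=1$. For $P=Y$ the function field is rational and has no new vertices. Taking $U=I\times\{0\}$ for an open interval $I$ shows that $K$ is dense.

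Fix an infinitesimal $\varepsilon>0$ in $K$ and put $Y_n=V_n(K)\cap(0,\varepsilon)$. We show that $\lambda_n(Y_n)=S_n$. Let $H\in S_n$ and $P=Y^2-f_n(X)$. By Lemma~\ref{lem:rigid}, the list of new vertices is $(n,\xi)$. No polynomial of degree one in $\xi$ is a square in $K(P)$, so there are no new edges. Hence
\[U=\{(a,b,H)\mid 0<a<\varepsilon,\ b^2=f_n(a)\}\]
consists of admissible tuples, and it projects onto $(0,\varepsilon)$. A solution gives $a\in Y_n$ with label $H$.

Now let $x\in Y_n$ and $H=\lambda_n(x)$. We claim that
\begin{equation}\label{eq:ideal}
\II_H\cap K=\{0\}\cup\{z\in K\mid |z|<y\text{ for some $y$ with }(x,y)\in E_n(K)\}.
\end{equation}
The inclusion $\supseteq$ holds because $K$ is labelled and $\II_H$ is convex. For the converse, let $0\neq z\in\II_H\cap K$. Since $K_0\leq K$ and $V_n(K_0)=\emptyset$, the element $c=1+x$ is transcendental over $K_0$. So $f_n(c-X^2)$ is squarefree, and $P=Y^2-f_n(c-X^2)$ is a plane curve. With $t=c-\xi^2$ we have $K(P)=K(t,\sqrt{f_n(t)},\sqrt{c-t})$. By Lemma~\ref{lem:rigid}, the list of new vertices is $(n,t)$.

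By Kummer theory, an element of $K(t)$ that is a square in $K(P)$ is a square of $K(t)$ times one of $1$, $f_n(t)$, $c-t$ and $(c-t)f_n(t)$. If it is a polynomial of degree one, it thus equals $\beta^2(c-t)$ with $\beta\in K^\times$. For $1+x'-t$ with $x'\in K$ this forces $x'=x$. For $1+t-x'$ it forces $\beta^2=-1$, which is impossible. So $(x,t)$ is the only new edge, and
\[U=\{(a,b,H)\mid P(a,b)=0,\ c-a^2\in\II_H\setminus\{x\},\ c-a^2>|z|\}\]
consists of admissible tuples. Its projection is infinite, since $\II_H$ has infinitely many elements $y>|z|$, and for each of them $c-y$ and $f_n(y)$ are squares in $L$. A solution $(a,b)$ gives the $n$-edge $(x,c-a^2)$. This proves \eqref{eq:ideal}.

A valuation ring is uniformly definable from its maximal ideal, so $S_n$ is uniformly definable with parameter set $Y_n$.
\end{proof}

It remains to show that $K$ defines no unwanted valuations. Let $\NN$ be the structure $(L,<,v,G_\cS)$ expanded by $K$, the maps $\lambda_n$ and constants for $K_0$. Let $\NN^*$ be an $\aleph_1$-saturated elementary extension, with corresponding parts $L^*$, $\MM^*$ and $K^*$. Lemma~\ref{lem:tame} applies to the definable sets of $\MM^*$. The definitions of this section make sense with $\MM^*$ in place of $\MM$, and $K^*$ is then a labelled field.

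\begin{lemma}\label{lem:transfer}
Every problem over $K^*$ has a solution in $K^*$.
\end{lemma}

\begin{proof}
Fix $r$, the indices $n_1,\ldots,n_r$, a formula for $U$, and a bound on the degrees of $P$, $Q$ and the polynomials representing the $h_j$. Having a solution is a first-order property of the coefficients and parameters. It suffices to show that being a problem is one too, by the same formula in $\NN$ and $\NN^*$.

Absolute irreducibility is first-order in bounded degree, and $R(\xi,\eta)=0$ means that $P$ divides $R$. So we can express equality and constancy for elements of bounded complexity of the function field. By Lemma~\ref{lem:bounds}(2), we can express that $Q(\xi,\eta,Z)$ has no root in the function field. Applying this to $Z^2-R_1R_2$, we can express that an element $R_1(\xi,\eta)/R_2(\xi,\eta)$ of bounded complexity is a square.

By Lemma~\ref{lem:bounds}(1), we can therefore quantify over all new vertices, for all $n$ at once. We can also quantify over all new edges, as their endpoints are new vertices or constants. This expresses that the list $(n_j,h_j)_j$ is correct and that all tuples in $U$ are admissible. Finally, by Lemma~\ref{lem:tame}(3), the projection of $U$ is infinite if and only if it contains an interval.
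\end{proof}

Let $A,B\leq K^*$ be countable fields containing $K_0$, labelled by restriction. Call a $K_0$-isomorphism $\sigma\colon A\to B$ \textbf{good} if it extends to a map $\hat\sigma\colon\hat A\to\hat B$ that is elementary in $\MM^*$ and satisfies $\hat\sigma(\lambda_n(x))=\lambda_n(\sigma(x))$ for all $n$ and all $x\in V_n(A)$.

\begin{proposition}\label{prop:baf}
Good isomorphisms are elementary in the ordered field $K^*$.
\end{proposition}

\begin{proof}
Good isomorphisms preserve the ordering, and their inverses are good. By the back-and-forth method, it suffices to extend a good $\sigma\colon A\to B$ to one that is defined at a given $a\in K^*\setminus A$. Let $A'$ be the relative algebraic closure of $A(a)$ in $K^*$. We look for a map $\tau\colon A'\to K^*$ with the following properties.
\begin{itemize}
\item[(i)] It extends $\sigma$ and maps each $V_n(A')$ into $V_n(K^*)$.
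\item[(ii)] Every parameter-free formula of $\MM^*$ that holds of some elements $e\in A'$ and labels $\lambda_n(e')$, with $e'\in V_n(A')$, also holds of the corresponding $\tau(e)$ and $\lambda_n(\tau(e'))$.
\item[(iii)] If a monic $q\in A'[Z]$ has no root in $A'$, then $q^\tau$ has no root in $K^*$.
\end{itemize}
Such a map is a field embedding by (ii), and $\tau(A')\leq K^*$ by (iii). So it is good. The conditions form a countable set of $\NN^*$-formulas in the variables $\tau(e)$. By saturation, we need only satisfy a given finite subset.

Choose $b\in A'$, integral over $A[a]$, such that $A(a,b)$ contains all elements mentioned in this subset, and a square root of $f_n(e)$ for each $n$-vertex $e$ mentioned. The element $a$ is transcendental over $A$, and $A\leq A(a,b)$. So the minimal polynomial of $b$ gives a plane curve $P$ over $A$, and we identify $A(P)$ with $A(a,b)$. Let $(n_j,h_j)_{j\leq r}$ list its new vertices.

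Let $q$ be the product of the polynomials mentioned under (iii). Choose $0\neq\delta\in A[a,b]$ with $\delta q\in A[a,b][Z]$. Then $\delta^{\deg q}q(Z/\delta)=Q(a,b,Z)$ for some $Q\in A[X,Y,Z]$ monic in $Z$. Choose a non-zero multiple $\rho\in A[a,b]$ of $\delta$ and of the denominators of the $h_j$ such that all mentioned elements lie in $A[a,b,1/\rho]$. Every $e$ in this ring has a value $e(x,y)$ at each zero $(x,y)$ of $P$ with $\rho(x,y)\neq0$.

Let $U$ be the set of admissible $(x,y,H_1,\ldots,H_r)$ with $\rho(x,y)\neq0$ that satisfy the chosen formulas from (ii), after each $e$ is replaced by $e(x,y)$ and each label $\lambda_{n_j}(h_j)$ by $H_j$. The remaining labels in these formulas belong to vertices of $A$, so $U$ is definable in $\MM^*$ over $\hat A$. Since $K^*$ is labelled, $U$ contains $(a,b,\lambda_{n_1}(h_1),\ldots,\lambda_{n_r}(h_r))$. By Lemma~\ref{lem:tame}(3), the projection of $U$ contains an interval. We have thus defined a problem over $A$.

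Applying $\hat\sigma$ gives a problem over $B$. As $B\leq K^*$, it is also a problem over $K^*$, by Lemma~\ref{lem:finite} and $B(P^\sigma)\leq K^*(P^\sigma)$. Let $(a',b')$ be a solution, which exists by Lemma~\ref{lem:transfer}. Extend $\sigma$ to the ring homomorphism $\tau\colon A[a,b,1/\rho]\to K^*$ with $(a,b)\mapsto(a',b')$. The chosen conditions from (i) and (ii) hold by the definitions of a solution and of $U$. Those from (iii) hold because $\tau(\delta)\neq0$ and $Q^\sigma(a',b',Z)$ has no root in $K^*$.
\end{proof}

\begin{proposition}\label{prop:nonew}
Let $H\in\Cv(G)$. If $\OO_H\cap K$ is definable in the ordered field $K$, then $\OO_H$ is definable in $\MM$.
\end{proposition}

\begin{proof}
Let $\varphi(x)$ define $\OO_H\cap K$ with parameters in a countable field $A$ such that $K_0\subseteq A\leq K$. Then $A\leq K^*$. Call $a\in K^*\setminus A$ \textbf{free} if $A(a)\leq K^*$. Equivalently, $Q(a,Z)$ has no root in $K^*$ whenever $Q\in A[X,Z]$ is monic in $Z$ and has no root in $A(X)$. So freeness is given by a countable partial type in $\NN^*$.

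Every non-empty open interval $I$ of $L^*$ contains a free element. Indeed, a finite product of polynomials $Q$ as above has no root in $K^*(X)$, because $A(X)\leq K^*(X)$. Apply Lemma~\ref{lem:transfer} to this product, with $P=Y$ and $U=(I\setminus A_0)\times\{0\}$ for finite $A_0\subseteq A$, and use saturation.

If $a$ is free, then $A(a)$ has no vertices outside $A$. Hence, if free elements $a$ and $a'$ have the same type over $\hat A$ in $\MM^*$, then the $A$-isomorphism $A(a)\to A(a')$ with $a\mapsto a'$ is good. By Proposition~\ref{prop:baf}, $K^*\models\varphi(a)\leftrightarrow\varphi(a')$. By compactness, there is a formula $\psi(x)$ of $\MM$ over $\hat A$ such that, for all free $a$,
\[K^*\models\varphi(a)\iff\MM^*\models\psi(a).\]

Let $z\in L$ lie outside the boundary of $\psi(L)$. As $\OO_H$ is open and closed, there is an open interval $I\ni z$ on which both $\psi$ and membership in $\OO_H$ are constant. This remains true of the interval $I^*$ in $\NN^*$, where $\varphi$ defines $\OO_H^*\cap K^*$. Evaluating at a free element of $I^*$ shows that $\psi(z)$ holds if and only if $z\in\OO_H$. The boundary of $\psi(L)$ is finite by Lemma~\ref{lem:tame}(3). So $\OO_H$ differs from $\psi(L)$ by a finite set.
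\end{proof}

\section{Realisable ranks}\label{sec:main}

\begin{theorem}\label{thm:main}
Let $k$ be an archimedean ordered field, $G$ a non-trivial ordered abelian group and $S\subseteq\rk_G$. The following are equivalent.
\begin{enumerate}
\item $S=\Phi_K(\drk_K)$ for some ordered field $K$ of type $(k,G)$.
\item $S=\Phi_K(\drk_K)$ for some dense subfield $K$ of $k(\!(G)\!)$.
\item $S=D(k,G,\cS)$ for some sequence $\cS$ of families of convex subgroups of $G$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (2) implies (1).

Assume (1). For each parameter-free formula $\varphi(x,\underline y)$, consider the set of $H\in\Cv(G)$ such that $\OO_H=\varphi(K,\underline b)$ for some $\underline b$. Let $\cS$ enumerate the non-empty sets of this form. They are uniformly definable, since it is a first-order property of $\underline b$ that $\varphi(K,\underline b)$ is a convex subring. By Proposition~\ref{prop:lower},
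\[S=\bigcup_n\bigl(S_n\setminus\{G\}\bigr)\subseteq D(k,G,\cS)\subseteq S.\]
This proves (3).

Assume (3), and let $K$ be the field of Proposition~\ref{prop:exist} for $\cS$. By Propositions~\ref{prop:coding} and~\ref{prop:lower}, $K$ is dense and $S\subseteq\Phi_K(\drk_K)$. Propositions~\ref{prop:nonew} and~\ref{prop:upper} give the reverse inclusion.
\end{proof}

We call $S$ \textbf{realisable} over $k$ if it satisfies these conditions. In many cases this can be checked without reference to $G_\cS$. Recall that an $F_\sigma$-set is a countable union of closed sets. The value set $\Gamma$ is \textbf{Dedekind complete} if, for every non-empty proper final segment, either the segment has a minimum or its complement has a maximum. Examples are $\Z$, $\R$, well-ordered sets and their reverses.

\begin{theorem}\label{thm:explicit}
Let $k$ and $G$ be as above and let $S\subseteq\rk_G$.
\begin{enumerate}
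\item The smallest realisable set is $D(k,G)$, and the largest is $\rk_G$.
\item If $S$ is realisable and $T\subseteq\Cv(G)$ is an $F_\sigma$-set, then $(S\cup T)\setminus\{G\}$ is realisable. In particular, one may add any countable subset of $\rk_G$ to a realisable set.
\item Suppose that the value set of $G$ is Dedekind complete. Then $S$ is realisable if and only if $D(k,G)\subseteq S$ and $S\cup\{G\}$ is an $F_\sigma$-set.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (2) follows from Theorem~\ref{thm:main} and Proposition~\ref{prop:closed}. For (1), use $D(k,G)\subseteq D(k,G,\cS)$, and apply (2) with $T=\Cv(G)$.

In (3), it only remains to show that $S\cup\{G\}$ is an $F_\sigma$-set if $S=\Phi_K(\drk_K)$. As in the previous proof, $S\cup\{G\}=\bigcup_nS_n$ with each $S_n$ uniformly definable in $K$. It suffices to show that $\OO_H$ is definable for all $H\in\overline{S_n}\setminus S_n$ with $H\neq G$. If $H=\{0\}$, then $H=\bigcap S_n$. Otherwise, by Dedekind completeness, $H$ equals $B(g)$ or $A(g)$ for some $g$. If $H=B(g)$, then $H$ is not a union of smaller convex subgroups, so $H=\bigcap\{C\in S_n\mid g\in C\}$. If $H=A(g)$, then $H$ is not an intersection of larger ones, so $H=\bigcup\{C\in S_n\mid g\notin C\}$. In each case $\OO_H$ is definable.
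\end{proof}

By (1), every ordered field satisfies $\drk_G\setminus\{\{0\}\}\subseteq\Phi_K(\drk_K)$. So of the two exceptions allowed by \cite[Corollary~5.4]{KKV}, only $\{0\}$ can occur. The other end of (1) answers \cite[Question~7.5]{KKV}.

\begin{corollary}
For all $k$ and $G$, there is a dense subfield of $k(\!(G)\!)$ in which every convex valuation is definable. In particular, no cardinal bounds $|\drk_K\setminus\Phi_K^{-1}(\drk_G)|$ for all ordered fields $K$.
\end{corollary}

\begin{proof}
The set $\rk_G$ is realisable. If $G=\coprod_\Gamma\Q$, then $\drk_G=\{\{0\}\}$, whereas $|\rk_G|\geq|\Gamma|$.
\end{proof}

Not every set between the two extremes is realisable.

\begin{example}
Let $\Gamma$ be the reverse of $\omega_1$, let $G=\coprod_\Gamma\Q$ and let $k=\R$. Then $\Cv(G)\cong\omega_1+1$ and $D(k,G)=\emptyset$. By Theorem~\ref{thm:explicit}(3), the set of countable limit ordinals is realisable. The set of successor ordinals is not: its union with $\{\omega_1\}$ is uncountable, and every closed subset of $\omega_1+1$ contained in this union is finite.
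\end{example}

Finally, \cite[Question~7.1]{KKV} asks which triples of ordered sets occur as $(\drk_K,\drk_G,\drk_\Gamma)$. When $\drk_K$ is countable, we can determine the positions of these sets inside the full rank, and hence also their order types.

\begin{corollary}\label{cor:triples}
Let $\Gamma$ be a non-empty ordered set, and let $\mathcal A,\mathcal B\subseteq\rk_\Gamma$ with $\mathcal A$ countable. The following are equivalent.
\begin{enumerate}
\item There is an ordered field $K$, with natural value group $G$ and value set $\Gamma$, such that $\Phi_G(\Phi_K(\drk_K))=\mathcal A$ and $\Phi_G(\drk_G)=\mathcal B$.
\item $\emptyset\in\mathcal B$ and $\mathcal B\subseteq\mathcal A\cup\{\emptyset\}$.
\end{enumerate}
In particular, finite cardinals $a,b,c$ with $c\geq1$ are the sizes of $\drk_K$, $\drk_G$ and $\drk_\Gamma$ for some ordered field if and only if $1\leq b\leq c$ and $b-1\leq a\leq c$.
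\end{corollary}

\begin{proof}
Theorem~\ref{thm:explicit}(1) shows that (1) implies (2). Assume (2). Then $\mathcal B'=\mathcal B\setminus\{\emptyset\}$ is countable, so we can choose distinct primes $p_\Delta$ for $\Delta\in\mathcal B'$. For $g\in\coprod_\Gamma\Q$ put $s_\Delta(g)=\sum_{\gamma\notin\Delta}g(\gamma)$, and let
\[G=\Bigl\{g\in\coprod\nolimits_\Gamma\Q\Bigm| s_\Delta(g)\in\Z_{(p_\Delta)}\text{ for all }\Delta\in\mathcal B'\Bigr\}.\]
This group contains all unit vectors $e_\gamma$, so its value set is $\Gamma$. It is $p$-divisible for every prime $p$ other than the $p_\Delta$.

For $p=p_\Delta$, the subgroup $pG=\{g\in G\mid s_\Delta(g)\in p\Z_{(p)}\}$ has index $p$. It contains $H_\Delta=\Phi_G^{-1}(\Delta)$. Every larger convex subgroup contains some $e_\gamma$ with $\gamma\notin\Delta$, and so meets every coset of $pG$. Therefore $\FF_p=\{H_\Delta\}$ and $G_p=H_\Delta\neq\{0\}$.

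By Proposition~\ref{prop:closure}, $\Phi_G(\drk_G)=\mathcal B$. Hence $\Phi_G(D(\R,G))=\mathcal B'\subseteq\mathcal A$, and $\Phi_G^{-1}(\mathcal A)$ is realisable over $\R$ by Theorem~\ref{thm:explicit}(2).

For the last assertion, note that all segments $\{x\in\Gamma\mid x>\gamma\}$ are definable. So $|\drk_\Gamma|=c$ if and only if $|\Gamma|=c$, and then $|\rk_\Gamma|=c$.
\end{proof}

\section{Open questions}

When the value set has gaps, condition (3) of Theorem~\ref{thm:main} still refers to definability in $G_\cS$.

\begin{question}
Is there a purely order-theoretic description of the realisable supersets of $D(k,G)$ for an arbitrary value set?
\end{question}

The group in Corollary~\ref{cor:triples} uses one prime for each definable convex subgroup. The uncountable case of \cite[Question~7.1]{KKV} therefore remains open, although Theorem~\ref{thm:main} reduces it to a question about groups.

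\begin{question}
Given an ordered set $\Gamma$, which uncountable subsets of $\rk_\Gamma$ equal $\Phi_G(\drk_G)$ for an ordered abelian group $G$ with value set $\Gamma$?
\end{question}

\begin{thebibliography}{99}

\bibitem{BV} B.~Boissonneau and L.~Vogel, preprint, 2025; cited after \cite[Section~7]{KKV}.

\bibitem{BH} G.~Boxall and P.~Hieronymi, \emph{Expansions which introduce no new open sets}, J. Symb. Log. 77 (2012), 111--121.

\bibitem{DF} F.~Delon and R.~Farr\'e, \emph{Some model theory for almost real closed fields}, J. Symb. Log. 61 (1996), 1121--1152.

\bibitem{DJKK} P.~Dittmann, F.~Jahnke, L.~S.~Krapp and S.~Kuhlmann, \emph{Definable valuations on ordered fields}, Model Theory 2 (2023), 101--120.

\bibitem{vdD} L.~van den Dries, \emph{Dimension of definable sets, algebraic boundedness and Henselian fields}, Ann. Pure Appl. Logic 45 (1989), 189--209.

\bibitem{EF} P.~C.~Eklof and E.~R.~Fisher, \emph{The elementary theory of abelian groups}, Ann. Math. Logic 4 (1972), 115--171.

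\bibitem{Faltings} G.~Faltings, \emph{Complements to Mordell}, in: G.~Faltings, G.~W\"ustholz et al., Rational points, Vieweg, 1984.

\bibitem{dF} M.~de Franchis, \emph{Un teorema sulle involuzioni irrazionali}, Rend. Circ. Mat. Palermo 36 (1913), 368.

\bibitem{FK} E.~Fried and J.~Koll\'ar, \emph{Automorphism groups of fields}, in: Universal algebra (Esztergom, 1977), North-Holland, 1982.

\bibitem{FJ} M.~D.~Fried and M.~Jarden, \emph{Field arithmetic}, 3rd ed., Springer, 2008.

\bibitem{JY} W.~Johnson and J.~Ye, \emph{Curve-excluding fields}, arXiv:2303.06063.

\bibitem{KKV} L.~S.~Krapp, S.~Kuhlmann and L.~Vogel, \emph{Definable ranks}, arXiv:2506.00443.

\bibitem{MPSS} R.~Miller, B.~Poonen, H.~Schoutens and A.~Shlapentokh, \emph{A computable functor from graphs to fields}, J. Symb. Log. 83 (2018), 326--348.

\bibitem{Pas} J.~Pas, \emph{Uniform $p$-adic cell decomposition and local zeta functions}, J. Reine Angew. Math. 399 (1989), 137--172.

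\bibitem{Rideau} S.~Rideau, \emph{Some properties of analytic difference valued fields}, J. Inst. Math. Jussieu 16 (2017), 447--499.

\bibitem{Schmitt} P.~H.~Schmitt, \emph{Model theory of ordered abelian groups}, Habilitationsschrift, Heidelberg, 1982.

\bibitem{Zarhin} Yu.~G.~Zarhin, \emph{Hyperelliptic Jacobians without complex multiplication}, Math. Res. Lett. 7 (2000), 123--132.

\end{thebibliography}

\end{document}
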